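\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\Vbar}{\cc{V}}
\renewcommand{\kappa}{\varkappa}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Dirac points in graphene spectrum from the min-max principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  An elementary proof is given of the theorem of Berkolaiko and Comech
  on degeneracies and conical points in the dispersion relation of
  operators with hexagonal periodicity and threefold rotational
  symmetry.  A fractional linear change of the spectral parameter
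  turns the degenerate eigenvalue into the lowest eigenvalue of a
  bounded operator.  Its splitting is then found from the min-max
  principle by completing one square.  The circular shape of the cone
  is read off from the trace and the determinant of a $2\times2$
  matrix.  Flatness at zero quasi-momentum follows because a linear
  form on the plane has a kernel.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

At the corners of the Brillouin zone of graphene, two sheets of the
dispersion relation meet in a circular cone.  The vertices of these
cones, the Dirac points, govern the low-energy behavior of electrons
in the material.  They were found in the tight-binding model by
Wallace \cite{Wal}, on quantum graphs by Kuchment and Post \cite{KP},
and for Schr\"odinger operators with weak potentials by Colin de
Verdi\`ere \cite{CdV} and Grushin \cite{Gru}.  Fefferman and Weinstein
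\cite{FW} removed the smallness assumption, and Lee-Thorp, Weinstein
and Zhu \cite{LWZ} treated operators in divergence form.

Berkolaiko and Comech \cite{BC} isolated the part of this phenomenon
that is due to symmetry alone.  Their main theorem
\cite[Thm.~2.4]{BC} makes three assertions: (a) symmetry forces
multiple eigenvalues at the corners and at the center of the Brillouin
zone; (b) at a double eigenvalue at a corner, the dispersion relation
is a circular cone, possibly of zero slope; (c) at the center the
slope is always zero.  They obtain (a) from representations and
Wigner's corepresentations.  For (b) they describe the dispersion
relation as an analytic variety, apply the Hilbert--Weyl theorem on
invariant functions, and locate the roots of the resulting equation.
For (c) they add the multiparameter perturbation theory of \cite{Gru}
and a computation in a symmetry-adapted basis.

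The other established route to (b) is the Lyapunov--Schmidt reduction
of \cite{FW}.  Drouot and Lyman \cite[Thm.~1]{DL} streamlined it as a
Schur complement argument; see also Lyman and Weinstein \cite{LW}.  It
leads to a determinant equation whose remainder depends on the unknown
eigenvalue.  A further argument is then needed to count and locate the
solutions.

The aim of this note is to prove the whole theorem with the min-max
principle as the only spectral tool.  No eigenvalue equation is
solved, and neither complex analysis nor representation theory is
used.

The method is as follows.  A fractional linear function of the
operator moves the eigenvalue of interest to the bottom of the
spectrum.  There, one inequality gives the number of nearby
eigenvalues and identifies them, up to a quadratic error, with those
of a matrix $h(\xi)$ that is linear in the increment $\xi$ of the
quasi-momentum (Lemma~\ref{lem:pert}).  For a double eigenvalue,
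$\tr h$ is a linear form and $\det h$ is a quadratic form.  Both are
invariant under rotation by $2\pi/3$, which gives (b).  At the center
of the zone $h(\xi)$ is purely imaginary, so it vanishes in some
direction, which gives (c).  These arguments do not depend on how the
symmetries act on the eigenspace.  Hence double eigenvalues that are
accidental require no separate treatment.

The individual ingredients have precedents.  Passing to a shifted
inverse is the spectral transformation of numerical analysis
\cite{ER}, and our inequality is a simple case of the quadratic
residual bounds for Hermitian matrices \cite{Mat,LL}.  The matrix
$h(\xi)$ is the $k\cdot p$ matrix of solid state physics.  Its
covariance is \cite[Lem.~5.2]{BC}, and the idea of constraining the
cone by rotation-invariant functions is that of \cite[Lem.~3.1]{BC}.
The pairing of eigenfunctions that proves (a) appears in \cite{FW} and
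\cite[Sec.~4.3]{BC}.  That time reversal excludes a single cone at the
center is observed in \cite[Rem.~6.3]{BC} and in \cite{FZV}.  What we
contribute is the way these are combined, and every step is proved
below.  The companion results of \cite{BC}, on generic nonvanishing of
the slope and on persistence under symmetry breaking, are separate
theorems and are not discussed here.

%%%%%%%%%%%%%%%%%%%%
\subsection{Symmetries}

Let $\Gamma$ be the lattice spanned by $a_1=(\sqrt3/2,1/2)$ and
$a_2=(\sqrt3/2,-1/2)$, and let $\rho$ be the counter-clockwise
rotation of the plane by $2\pi/3$.  Rotation, horizontal reflection,
complex conjugation and conjugated inversion act on functions by
\begin{align*}
  R\psi(x) &= \psi(\rho^{-1}x), & F\psi(x) &= \psi(-x_1,x_2),\\
  C\psi(x) &= \cc{\psi(x)}, & \Vbar\psi(x) &= \cc{\psi(-x)}.
\end{align*}
The operators $F$, $C$, $\Vbar$ are involutions, and
\begin{equation}
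  \label{eq:relations}
  R^3=1,\qquad RF=FR^{-1},\qquad RC=CR,\qquad R\Vbar=\Vbar R.
\end{equation}

%%%%%%%%%%%%%%%%%%%%
\subsection{Operators}

Throughout, $H$ is a self-adjoint $\Gamma$-periodic operator acting on
functions on $\R^2$ or on a graph embedded in $\R^2$.  The principal
examples are $H=-\Delta+q(x)$ with a bounded real periodic potential,
and discrete Schr\"odinger operators on locally finite periodic graphs
with finitely many vertices per cell.  We call $H$ invariant under a
symmetry if the symmetry preserves its domain and commutes with it.

%%%%%%%%%%%%%%%%%%%%
\subsection{Floquet--Bloch reduction}

For a quasi-momentum $\kappa\in\R^2$, written in Cartesian
coordinates, let $\X(\kappa)$ consist of the locally square integrable
functions with
\[
  \psi(x+a)=e^{i\kappa\cdot a}\psi(x),\qquad a\in\Gamma.
\]
The scalar product is taken over a fundamental domain.  Let
$H(\kappa)$ be the self-adjoint operator induced by $H$ on
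$\X(\kappa)$.  Both depend only on $\kappa$ modulo the dual lattice
$\Gamma^*=\{\kappa:\kappa\cdot a_1,\ \kappa\cdot a_2\in2\pi\Z\}$.

To work near a point $\kappa_0$, let $U_\xi$ be multiplication by
$e^{i\xi\cdot x}$.  It maps $\X(\kappa_0)$ unitarily onto
$\X(\kappa_0+\xi)$, so the operators
\[
  H_\xi := U_\xi^{-1}H(\kappa_0+\xi)\,U_\xi
\]
all act in $\X(\kappa_0)$, and $H_0=H(\kappa_0)$.  In \cite{BC} the
Bloch operators have discrete spectrum and form an analytic family.
We need only the following consequence of these properties, which is
our standing assumption.
\begin{itemize}
\item[(A)] Each $H_\xi$ has compact resolvent.  For real
  $\mu\notin\sigma(H_0)$, the resolvent $(H_\xi-\mu)^{-1}$ exists for
  small $\xi$ and equals $(H_0-\mu)^{-1}$ plus a term linear in $\xi$
  plus $O(|\xi|^2)$ in operator norm.
\end{itemize}
In the examples the expansion can be checked directly.  On a discrete
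graph, $H_\xi$ is a finite matrix depending smoothly on $\xi$.  For
$-\Delta+q$ we have $H_\xi=H_0-2i\xi\cdot\nabla+|\xi|^2$.  With
$G=(H_0-\mu)^{-1}$, the operator $\nabla G$ is bounded, and the
Neumann series gives
\begin{equation}
  \label{eq:neumann}
  (H_\xi-\mu)^{-1}=G+2i\,G(\xi\cdot\nabla)G+O(|\xi|^2).
\end{equation}
For quantum graphs and operators in divergence form one uses the same
series, viewing $H_\xi-\mu$ as a map from the form domain to its dual.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Formulation of results}

Put $\kappa^*=(0,4\pi/3)$.  In the coordinates $k_j=\kappa\cdot a_j$
this is the point $\vec{k}^*=(2\pi/3,-2\pi/3)$ of \cite{BC}.

\begin{theorem}
  \label{thm:main}
  Suppose that $H$ is invariant under $R$, and let
  $\kappa_0\in\{\kappa^*,-\kappa^*,0\}$.  Then the subspace
  $\X_0=\{\psi\in\X(\kappa_0):R\psi=\psi\}$ and its orthogonal
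  complement $\X_\perp$ are invariant under $H(\kappa_0)$, and the
  following statements hold.
  \begin{enumerate}
  \item \label{it:even} Assume either that $\kappa_0=\pm\kappa^*$ and
    $H$ is invariant under $F$ or $\Vbar$, or that $\kappa_0=0$ and
    $H$ is invariant under $C$.  Then every eigenvalue of the
    restriction of $H(\kappa_0)$ to $\X_\perp$ has even multiplicity.
    In particular, if $\X_\perp\neq0$, then $H(\kappa_0)$ has a
    multiple eigenvalue.
  \item \label{it:cone} Let $\lambda_0$ be any eigenvalue of
    $H(\kappa_0)$ of multiplicity exactly two.  For $\kappa$ close to
    $\kappa_0$, the operator $H(\kappa)$ has exactly two eigenvalues
    near $\lambda_0$, counted with multiplicity.  For some constant
    $\alpha\geq0$ they satisfy
    \begin{equation}
      \label{eq:cone}
      \lambda_\pm(\kappa)=\lambda_0\pm\alpha|\kappa-\kappa_0|
      +O(|\kappa-\kappa_0|^2).
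    \end{equation}
  \item \label{it:flat} If, in part \eqref{it:cone}, $\kappa_0=0$ and
    $H$ is invariant under $C$, then $\alpha=0$.
  \end{enumerate}
\end{theorem}

Squaring \eqref{eq:cone} gives
\[
  (\lambda-\lambda_0)^2=\alpha^2|\kappa-\kappa_0|^2
  +O(|\kappa-\kappa_0|^3),
\]
which is the form used in \cite{BC}.  In part \eqref{it:flat} the
right-hand side is even $O(|\kappa|^4)$.  Thus Theorem~\ref{thm:main}
contains all of \cite[Thm.~2.4]{BC}.

The splitting and part \eqref{it:even} are proved in
Section~\ref{sec:mult}, part \eqref{it:cone} in
Section~\ref{sec:cone}, and part \eqref{it:flat} in
Section~\ref{sec:zero}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Action of the symmetries on quasi-momenta}

To the symmetries $S=R,\ F,\ \Vbar,\ C$ we attach the matrices
$M=\rho,\ \diag(-1,1),\ I,\ -I$, respectively.

\begin{lemma}
  \label{lem:sym}
  Let $H$ be invariant under $S$.  Take
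  $\kappa_0\in\{\pm\kappa^*,0\}$ if $S=R$, take $\kappa_0=\pm\kappa^*$
  if $S=F$ or $\Vbar$, and take $\kappa_0=0$ if $S=C$.  Then $S$ is a
  unitary or antiunitary operator on $\X(\kappa_0)$, and
  \begin{equation}
    \label{eq:cov}
    SH_\xi S^{-1}=H_{M\xi}.
  \end{equation}
  In particular, $S$ commutes with $H_0$.
\end{lemma}

\begin{proof}
  The rotation, reflection and inversion preserve $\Gamma$.  By
  substitution, $S$ maps $\X(\kappa)$ isometrically onto
  $\X(M\kappa)$, and $SU_\xi=U_{M\xi}S$.  Invariance of $H$ gives
  $SH(\kappa)S^{-1}=H(M\kappa)$.  It remains to check that
  $M\kappa_0-\kappa_0\in\Gamma^*$.  This vector is zero except when
  $S=R$ and $\kappa_0=\pm\kappa^*$.  In that case it is
  $\mp(2\pi/\sqrt3,\,2\pi)$, whose products with $a_1$ and $a_2$ are
  $\mp2\pi$ and $0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Degeneracies at the symmetry points}
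\label{sec:mult}

\begin{proof}[Proof of the splitting and of
  Theorem~\ref{thm:main}\eqref{it:even}]
  Let $\tau=e^{2\pi i/3}$.  Since $R$ is unitary and $R^3=1$, the
  space $\X(\kappa_0)$ is the orthogonal sum of the subspaces
  $\X_j=\ker(R-\tau^j)$, $j=0,1,2$.  Each is invariant under $H_0$,
  which commutes with $R$, and $\X_\perp=\X_1\oplus\X_2$.

  Let $S$ be the additional symmetry and let $Rf=\omega f$ with
  $|\omega|=1$.  By \eqref{eq:relations},
  \[
    RFf=FR^{-1}f=\cc\omega\,Ff,\qquad
    RSf=S(\omega f)=\cc\omega\,Sf\quad\text{for }S=\Vbar,\,C.
  \]
  So the involution $S$ exchanges $\X_1$ and $\X_2$.  As it commutes
  with $H_0$, every real number has the same multiplicity as an
  eigenvalue on $\X_1$ and on $\X_2$.  The multiplicity on $\X_\perp$
  is therefore even.  If $\X_\perp\ne0$, it contains an eigenvector,
  because the resolvent is compact.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
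\section{Conical shape at a double eigenvalue}
\label{sec:cone}

%%%%%%%%%%%%%%%%%%%%
\subsection{Perturbation theory by min-max}

We use the min-max principle (see \cite[Sec.~XIII.1]{RS}) in the
following form.  Let $A$ be self-adjoint with $1-A$ compact, and let
$c<1$.  If $\langle u,Au\rangle\le c$ for all unit vectors of a
$j$-dimensional subspace, then $A$ has at least $j$ eigenvalues
$\le c$.  If $\langle u,Au\rangle\ge c$ for all unit vectors
orthogonal to $j-1$ given vectors, then $A$ has at most $j-1$
eigenvalues $<c$.  Eigenvalues are counted with multiplicity and
listed in increasing order.

\begin{lemma}
  \label{lem:pert}
  Let $\lambda_0$ be an eigenvalue of $H_0$ with eigenspace $E$ of
  dimension $m$.  There are Hermitian operators $h(\xi)$ on $E$,
  linear in $\xi\in\R^2$, with the following properties.
  \begin{enumerate}
  \item[(i)] Whenever \eqref{eq:cov} holds, $SE=E$ and
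    $Sh(\xi)S^{-1}=h(M\xi)$.
  \item[(ii)] For small $\xi$, the operator $H_\xi$ has exactly $m$
    eigenvalues in a fixed neighborhood of $\lambda_0$.  They are
    $\lambda_0+\nu_j(\xi)+O(|\xi|^2)$, where
    $\nu_1(\xi),\dots,\nu_m(\xi)$ are the eigenvalues of $h(\xi)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  After subtracting $\lambda_0$ and multiplying by a large constant,
  we may assume that $\lambda_0=0$ and that $H_0$ has no other
  eigenvalue in $[-1,1]$.  By (A),
  \[
    A(\xi):=1-(1+H_\xi)^{-1}=A(0)+L(\xi)+O(|\xi|^2),
  \]
  where $L(\xi)$ is bounded, self-adjoint and linear in $\xi$.  Let
  $P$ be the orthogonal projector onto $E$ and put
  $h(\xi)=PL(\xi)|_E$.  If \eqref{eq:cov} holds, then $S$ commutes
  with $P$ and $SA(\xi)S^{-1}=A(M\xi)$.  Comparing linear terms proves
  (i).

  The function $\lambda\mapsto1-(1+\lambda)^{-1}$ vanishes at $0$ and
  exceeds $1/2$ both for $\lambda>1$ and for $\lambda<-1$.  Therefore
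  \[
    A(0)=0\ \text{ on } E,\qquad A(0)\ge\tfrac12\ \text{ on } E^\perp.
  \]
  Write $A=A(\xi)=A(0)+B$ and take $\xi$ so small that
  $\delta:=\|B\|\le1/8$.  Note that $\delta=O(|\xi|)$.  Let
  $\beta_1\le\dots\le\beta_m$ be the eigenvalues of $PB|_E$, with
  orthonormal eigenvectors $f_1,\dots,f_m$.  Then
  $|\beta_j|\le\delta$.  Since $PB|_E=h(\xi)+O(|\xi|^2)$, min-max in
  $E$ gives $\beta_j=\nu_j(\xi)+O(|\xi|^2)$.

  We estimate $\langle u,Au\rangle$ for unit vectors $u$ of three
  kinds.  On the span of $f_1,\dots,f_j$ it is at most $\beta_j$.  On
  $E^\perp$ it is at least $1/2-\delta>1/4$.  Finally, let $u$ be
  orthogonal to $f_1,\dots,f_{j-1}$, and write $u=v+w$ with $v\in E$
  and $w\perp E$.  Then $v$ lies in the span of $f_j,\dots,f_m$, so
  \begin{align*}
    \langle u,Au\rangle-\beta_j
    &=\langle v,(B-\beta_j)v\rangle+2\re\langle v,Bw\rangle
      +\langle w,(A(0)+B-\beta_j)w\rangle\\
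    &\ge 0-2\delta\|w\|+\tfrac14\|w\|^2\\
    &=\left(\tfrac12\|w\|-2\delta\right)^2-4\delta^2
      \ \ge\ -4\delta^2.
  \end{align*}
  By min-max, $A$ has exactly $m$ eigenvalues $s_1\le\dots\le s_m$
  below $1/4$, and $\beta_j-4\delta^2\le s_j\le\beta_j$.  They
  correspond to the eigenvalues of $H_\xi$ in $(-1,1/3)$, which are
  thus
  \[
    \frac{s_j}{1-s_j}=s_j+O(|\xi|^2)=\nu_j(\xi)+O(|\xi|^2).
    \qedhere
  \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\subsection{The effect of the rotation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:cone}]
  Now $m=2$.  By Lemmas~\ref{lem:sym} and \ref{lem:pert}(i),
  $h(\rho\xi)=Rh(\xi)R^{-1}$, so the linear form $\tr h(\xi)$ and the
  quadratic form $\det h(\xi)$ are invariant under $\rho$.

  Since $\xi+\rho\xi+\rho^2\xi=0$, the trace vanishes.  The
  eigenvalues of $h(\xi)$ are therefore $\pm\sqrt{-\det h(\xi)}$.  Put
  $\eta=(1,0)$ and $\alpha=\sqrt{-\det h(\eta)}$.  The quadratic form
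  $\det h(\xi)+\alpha^2|\xi|^2$ vanishes on the three distinct lines
  spanned by $\eta$, $\rho\eta$ and $\rho^2\eta$, hence identically.
  So $h(\xi)$ has eigenvalues $\pm\alpha|\xi|$, and
  Lemma~\ref{lem:pert}(ii) yields \eqref{eq:cone}.
\end{proof}

\begin{remark}
  The proof also recovers the formula for the slope in
  \cite[Lem.~5.3]{BC}.  Let $g_1,g_2$ be an orthonormal basis of $E$
  consisting of eigenvectors of $R$.  The diagonal entries
  $\langle g_j,h(\xi)g_j\rangle$ are $\rho$-invariant linear forms, so
  they vanish and $\alpha=|\langle g_1,h(\eta)g_2\rangle|$.  For
  $H=-\Delta+q$, equation \eqref{eq:neumann} gives
  $h(\xi)=-2iP(\xi\cdot\nabla)|_E$, and hence
  $\alpha=2|\langle g_1,\partial_{x_1}g_2\rangle|$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flatness at $\kappa=0$}
\label{sec:zero}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:flat}]
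  The eigenspace $E$ is closed under complex conjugation, so it has an
  orthonormal basis of real functions.  By Lemmas~\ref{lem:sym} and
  \ref{lem:pert}(i), $Ch(\xi)C=h(-\xi)=-h(\xi)$.  In the real basis
  this says that the Hermitian matrix $h(\xi)$ has purely imaginary
  entries:
  \[
    h(\xi)=
    \begin{pmatrix}
      0& i\ell(\xi)\\ -i\ell(\xi)&0
    \end{pmatrix},
  \]
  where $\ell$ is a real linear form on $\R^2$.  Choose $\xi\ne0$ with
  $\ell(\xi)=0$.  Then $h(\xi)=0$, while its eigenvalues are
  $\pm\alpha|\xi|$.  Hence $\alpha=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
G.~Berkolaiko and A.~Comech.
Symmetry and Dirac points in graphene spectrum.
\emph{J. Spectr. Theory}, 8:1099--1147, 2018.
Statement numbers refer to arXiv:1412.8096.

\bibitem{CdV}
Y.~Colin de Verdi\`ere.
Sur les singularit\'es de van Hove g\'en\'eriques.
\emph{M\'em. Soc. Math. France}, 46:99--110, 1991.

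\bibitem{DL}
A.~Drouot and C.~Lyman.
Band spectrum singularities for Schr\"odinger operators.
arXiv:2410.02092, 2024.

\bibitem{ER}
T.~Ericsson and A.~Ruhe.
The spectral transformation Lanczos method for the numerical solution
of large sparse generalized symmetric eigenvalue problems.
\emph{Math. Comp.}, 35:1251--1268, 1980.

\bibitem{FW}
C.~L. Fefferman and M.~I. Weinstein.
Honeycomb lattice potentials and Dirac points.
\emph{J. Amer. Math. Soc.}, 25:1169--1220, 2012.

\bibitem{FZV}
M.~Fruchart, Y.~Zhou, and V.~Vitelli.
Dualities and non-Abelian mechanics.
\emph{Nature}, 577:636--640, 2020. arXiv:1904.07436.

\bibitem{Gru}
V.~V. Grushin.
Multiparameter perturbation theory of Fredholm operators applied to
Bloch functions.
\emph{Math. Notes}, 86:767--774, 2009.

\bibitem{KP}
P.~Kuchment and O.~Post.
On the spectra of carbon nano-structures.
\emph{Comm. Math. Phys.}, 275:805--826, 2007.

\bibitem{LWZ}
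J.~P. Lee-Thorp, M.~I. Weinstein, and Y.~Zhu.
Elliptic operators with honeycomb symmetry: Dirac points, edge states
and applications to photonic graphene.
\emph{Arch. Ration. Mech. Anal.}, 232:1--63, 2019.

\bibitem{LL}
C.-K. Li and R.-C. Li.
A note on eigenvalues of perturbed Hermitian matrices.
\emph{Linear Algebra Appl.}, 395:183--190, 2005.

\bibitem{LW}
C.~Lyman and M.~I. Weinstein.
Existence and stability of Weyl points.
arXiv:2610.40963, 2026.

\bibitem{Mat}
R.~Mathias.
Quadratic residual bounds for the Hermitian eigenvalue problem.
\emph{SIAM J. Matrix Anal. Appl.}, 19:541--550, 1998.

\bibitem{RS}
M.~Reed and B.~Simon.
\emph{Methods of Modern Mathematical Physics IV: Analysis of
Operators}. Academic Press, 1978.

\bibitem{Wal}
P.~R. Wallace.
The band theory of graphite.
\emph{Phys. Rev.}, 71:622--634, 1947.

\end{thebibliography}

\end{document}
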